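\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{String Tension and Hagedorn Transition\\ of an Interacting Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A repulsive Bose gas on the cubic lattice is studied as an ensemble of
closed strings, in the limit of high filling and for every value of the
coupling that survives this limit. The length distribution of the strings
is shown to converge in infinite volume. The limiting string tension
$\sigma$ is positive exactly when the susceptibility $\chi$ is finite, and
then $1/\chi\le\sigma\le\mu_{\rm c}-\mu$. The Hagedorn point is thus the
critical point $\mu_{\rm c}$. Infinite strings are present exactly when
there is a condensate. The fraction $f_\infty$ of particles they contain
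and the condensate fraction $f$ satisfy $f^2\le f_\infty<f$, so that the
free-gas identity $f_\infty=f$ fails throughout the condensed phase. The
finite strings of that phase are tensionless and have infinite mean length.
\end{abstract}

Bose-Einstein condensation (BEC) at fixed density and positive temperature
has recently been proved for dilute hard spheres \cite{OpenAI}. This gives
new reason to ask whether Feynman's account of the phenomenon in terms of
long exchange cycles \cite{Feynman} survives interactions. For the free
gas, Bund and Schakel \cite{BS} cast that account in the language of
strings. They found that the worldline loops have a tension proportional
to $-\mu$, that its vanishing makes BEC a Hagedorn transition, and that
the particles in long loops make up the condensate.

For the free gas these statements are now theorems, and much more is known
\cite{Suto,KVZ,Sun}. Long loops have also been obtained for interactions
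of mean-field type \cite{MF}. The results for local interactions mostly
concern regions far from the transition. Loops are short at low activity
\cite{Ueltschi}. They are macroscopic in reflection-positive loop soups at
high density \cite{QT}, and in the interchange process at large times
\cite{Klippel}. Two lines of work are closest to ours. Fr\"ohlich, Knowles,
Schlein, and Sohinger \cite{FKSS} showed that the loops of a lattice Bose
gas converge at high filling to those of a classical $|\phi|^4$ theory. In
infinite volume they need a weak interaction and a negative chemical
potential. Benassi and Ueltschi \cite{BU} and van Engelenburg and Lis
\cite{EL} expressed loop connectivities of the classical $XY$ model through
correlations of the squared spin. To our knowledge, the point where the
string tension of a locally interacting gas vanishes has not been
identified, nor has the density of its long strings been bounded on both
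sides by that of the condensate.

In this Letter we do both, in the high-filling limit. We assume neither a
small coupling nor a distance from the transition, and we may take the
thermodynamic limit first. The limit is not a mean-field theory: its
transition is expected to be in the three-dimensional $XY$ class.

We begin with the Bose-Hubbard Hamiltonian on a periodic cubic lattice of
even side $L$ and volume $V=L^3$,
\begin{equation}
H=\sum_{\av{xy}}(a_x-a_y)^\dagger(a_x-a_y)
+\sum_x\Big[\frac U2 n_x(n_x-1)-\mu n_x\Big],\qquad U=g\beta .
\end{equation}
The hopping is the unit of energy, and $g>0$ and $\mu$ are fixed. When the
inverse temperature $\beta$ tends to zero, the filling grows like
$1/\beta$, and the interaction stays comparable to the kinetic energy.

Let $X_t$ be the random walk that jumps along each edge at rate one. Its
law and expectation, when started at $x$, are $P_x$ and $E_x$, and
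$\ell_t(y)$ is the time it has spent at $y$ up to time $t$. The
Feynman-Kac formula writes the partition function as a gas of loops
\cite{FKSS}. A loop with winding number $w$ has length $\beta w$ and weight
$w^{-1}\sum_xP_x(\,\cdot\,;X_{\beta w}=x)$. The loops interact through the
factor
\begin{equation}\label{FK}
\exp\int_0^\beta\dd s\sum_x\Big[\mu n_x(s)-\frac U2n_x(s)(n_x(s)-1)\Big],
\end{equation}
where $n_x(s)$ counts the strands at $x$ at time $s$ modulo $\beta$. As in
Ref.~\cite{BS}, $\av{L_w}$ is the mean number of loops with winding number
$w$, so that the mean particle number is $N=\sum_ww\av{L_w}$.

The limit is described by a complex field
$\phi_x=\xi_x+i\eta_x=r_x\ee^{i\theta_x}$ with action
\begin{equation}\label{S}
S=\sum_{\av{xy}}|\phi_x-\phi_y|^2+\sum_x\Big[\frac g2(r_x^2+\tau_x)^2
-\mu(r_x^2+\tau_x)-2h\xi_x\Big].
\end{equation}
Here $h\ge0$ is a symmetry-breaking source, and $\tau_x\ge0$ is a
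background left by strings that have been singled out. We write $Z_h(\tau)$
for the integral of $\ee^{-S}$ and $\av{\cdot}_{h,\tau}$ for the
expectation, and we omit $\tau$ when it is zero. We put
$\rho_h=\av{r_0^2}_h$ and $m_h=\av{\xi_0}_h$. A string with local times
$\ell$ has the weight $W_h(\ell|\tau)=Z_h(\tau+\ell)/Z_h(\tau)$. In
particular, with $|\ell|=\sum_x\ell(x)$,
\begin{equation}\label{W}
W_h(\ell):=W_h(\ell|0)=\ee^{\mu|\ell|-\frac g2\sum_x\ell(x)^2}
\big\langle\ee^{-g\sum_x\ell(x)r_x^2}\big\rangle_h\le\ee^{\mu|\ell|}.
\end{equation}

We shall often use Ginibre's inequality \cite{Ginibre}. Let $A$ and $B$ be
sums of products of functions $\cos k\cdot\theta$, with integer vectors
$k$, and of nonnegative increasing functions of single radii. Then
\begin{equation}\label{Gin}
\av{AB}_{h,\tau}\ge\av A_{h,\tau}\av B_{h,\tau}\ge0 .
\end{equation}
This holds for arbitrary site-dependent radial weights, including fixed
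radii. Hence $\av{\xi_x}_{h,\tau}$ and $\av{r_x^2}_{h,\tau}$ increase with
$\mu$ and $h$, and decrease with $\tau$. Differentiating
$\ln Z_h(\ell)-\ln Z_h(0)$, we conclude that
\begin{equation}\label{mono}
\ee^{-\mu|\ell|}\,W_h(\ell)\quad\mbox{decreases with $\mu$ and with $h$.}
\end{equation}

The pressure $V^{-1}\ln Z_h(0)$ is convex in $\mu$ and locally bounded,
uniformly in $L$. So $\rho_h$ is bounded, and the weights (\ref{W}) are
equicontinuous in $\ell$. By monotonicity in $\mu$ and Helly's selection
theorem, we can fix a sequence $L\to\infty$ along which $\rho_h$, $m_h$,
and $W_h(\ell)$ converge for all real $\mu$, rational $h>0$, and finitely
supported $\ell$. We then let $h\downarrow0$, and call the limits $\rho$,
$m$, and $W(\ell)$. Thus $m^2$ is the condensate density in Bogoliubov's
sense, and $f=m^2/\rho$ is the condensate fraction. For the walk on
$\mathbb Z^3$ we define
\begin{equation}\label{p}
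p(t)=E_0[W(\ell_t);X_t=0],\qquad
C(x)=\int_0^\infty\!\dd t\,E_0[W(\ell_t)\ell_t(x);X_t=0].
\end{equation}
We shall see that $p(t)\dd t$ is the density of particles in strings of
length $t$. The function $C(x)$ measures how much of a finite string
through the origin lies at $x$. The string tension, the density of
particles in infinite strings, and the susceptibility are
\begin{equation}
\sigma=\sup\Big\{s\ge0:\int_0^\infty\!\ee^{st}p(t)\dd t<\infty\Big\},\qquad
\rho_\infty=\rho-\int_0^\infty\!p(t)\dd t,\qquad
\chi=\lim_{h\downarrow0}\lim_{L\to\infty}\frac{m_h}h .
\end{equation}
The susceptibility increases with $\mu$, and the critical point is
$\mu_{\rm c}=\sup\{\mu:\chi<\infty\}$. It is finite, because $m>0$ for
large $\mu$ \cite{FSS}. Equations (\ref{W}) and (\ref{chi}) below show that
$\mu_{\rm c}\ge0$.

Our results are the following. They hold for every $g>0$.

\medskip\noindent
(A) {\it Let $\mu$ be a point where the infinite-volume pressure of
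(\ref{S}), at $h=\tau=0$, is differentiable. This excludes at most
countably many values. Along any sequence with $L\to\infty$ and
$\beta\to0$, we have $\beta N/V\to\rho$ and, for $0\le t_1<t_2<\infty$,}
\begin{equation}\label{A}
\frac\beta V\sum_{t_1<\beta w\le t_2}w\av{L_w}\;\longrightarrow\;
\int_{t_1}^{t_2}p(t)\,\dd t .
\end{equation}

\noindent
(B) {\it For $\mu\ge\mu_{\rm c}$ we have $\sigma=0$ and $\chi=\infty$. For
$\mu<\mu_{\rm c}$,}
\begin{equation}\label{B}
\frac1\chi\le\sigma\le\mu_{\rm c}-\mu,\qquad
\int_t^\infty p(s)\,\dd s\le\chi\,\ee^{-t/\chi}.
\end{equation}

\noindent
(C) {\it If $m=0$, then $\rho_\infty=0$. If $m>0$, then}
\begin{equation}\label{C}
\frac{m^4}\rho\le\rho_\infty<m^2 .
\end{equation}

\noindent
(D) {\it If $m>0$, there is $c>0$ such that, for all integers $R\ge1$,}
\begin{equation}\label{D}
\sum_{|x|_\infty\le R}C(x)\ge cR .
\end{equation}

For a free gas, $\mu_{\rm c}=0$ and $\chi=-1/\mu$. The two bounds on
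$\sigma$ then coincide and give back the tension of Ref.~\cite{BS}.
Dividing (\ref{C}) by $\rho$ gives $f^2\le f_\infty<f$, where
$f_\infty=\rho_\infty/\rho$. Tensionless Brownian strings have
$C(x)\sim|x|^{-2}$, so the power of $R$ in (\ref{D}) is the Brownian one.
Nahum {\it et al.} \cite{Nahum} predicted Brownian behavior for the ordered
phases of loop models.

We first prove (A). Fix a finitely supported $b_x\ge0$, let
$F=\exp(-\sum_xb_xr_x^2)$, and let $F_y$ be its translates. Denote by
$P(\mu,s)$ the infinite-volume pressure at $h=\tau=0$ when $s\sum_yF_y$ is
subtracted from the action. It exists by the standard arguments for
finite-range interactions. We claim that
\begin{equation}\label{diff}
\partial_sP(\mu,0)=\lim_{h\downarrow0}\lim_{L\to\infty}\av F_h .
\end{equation}
To see this, integrate out the angles in the unperturbed measure. By
(\ref{Gin}) at fixed radii, the logarithm of the resulting density has
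nonnegative mixed second derivatives in the variables $r_x$ and $h$. The
radii therefore obey the FKG inequality \cite{FKG}, and their law increases
stochastically with $\mu$ and $h$.

Put $\delta=|s||b|$. The function $s\sum_yF_y+\delta\sum_xr_x^2$ is
increasing, and $s\sum_yF_y-\delta\sum_xr_x^2$ is decreasing. Hence the
perturbed law of the radii lies between the unperturbed laws with
parameters $(\mu-\delta,0)$ and $(\mu+\delta,h)$. So does the unperturbed
law with parameters $(\mu,h)$. Now $F$ is decreasing and
$|\partial F/\partial(r_x^2)|\le b_x$. Its expectations in the two extreme
laws thus differ by at most $|b|$ times the difference of their densities
$\av{r_0^2}$. By convexity and the assumed differentiability, both
densities tend to $\partial_\mu P(\mu,0)$ when $L\to\infty$ and then
$\delta,h\to0$. This proves (\ref{diff}), and also
$\rho=\partial_\mu P(\mu,0)$. Comparisons of this kind go back to
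Ref.~\cite{LML}.

Next let $\hat F=\exp(-\beta\sum_xb_xn_x)$. The Berezin-Lieb inequalities
\cite{BL} bound ${\rm Tr}\exp(-\beta H+s\sum_y\hat F_y)$ from below and
above by the classical integrals formed with the lower and upper
coherent-state symbols. Label the coherent states by $\phi_x/\sqrt\beta$.
The lower symbol of $\beta H$ is then exactly the action (\ref{S}) with
$h=\tau=0$. The upper symbol differs from it by
$O(\beta)\sum_x(1+r_x^2)$. The two symbols of $\ee^{-\beta bn}$ are
\[
\exp[-(1-\ee^{-\beta b})r^2/\beta]\quad\mbox{and}\quad
\ee^{\beta b}\exp[-(\ee^{\beta b}-1)r^2/\beta],
\]
and both tend to $\ee^{-br^2}$ uniformly in $r$. All errors per site
vanish uniformly in $L$. The quantum pressure, shifted by $\ln(\pi\beta)$,
therefore tends to $P(\mu,s)$ along any sequence as in (A). Derivatives of
convex functions converge wherever the limit is differentiable. It follows
that $\beta\av{n_0}\to\rho$, and that $\av{\hat F}$ tends to (\ref{diff}).

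Now single out one loop in (\ref{FK}). If $k_x(s)$ counts its strands at
$x$, then
\begin{equation}\label{one}
\frac{\beta w}V\av{L_w}=\beta\,\ee^{\mu\beta w}E_0\Big[\Big\langle
\ee^{-\frac g{2\beta}\int_0^\beta\dd s\sum_x
\beta k_x(s)[\beta k_x(s)-\beta+2\beta n_x(s)]}\Big\rangle;
X_{\beta w}=0\Big],
\end{equation}
where the inner average is over the loop gas. Fix the path $X$ and take
$w=\lceil t/\beta\rceil$. Then $\beta k_x(s)\to\ell_t(x)$ uniformly in $s$.
Moreover, $|n_x(s)-n_x(0)|$ is at most the number of jumps to or from $x$
in one period. The mean of this number is
$\beta\sum_{y\sim x}\av{a_x^\dagger a_y+a_y^\dagger a_x}\le12\beta\av{n_0}$,
which stays bounded. We may therefore replace $\beta n_x(s)$ by
$\beta n_x(0)$, which is distributed like the operator $\beta n_x$. With
$b=g\ell_t$, the convergence of $\av{\hat F}$ shows that the weight of $X$
in (\ref{one}) tends to $W(\ell_t)$. This weight never exceeds
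$\ee^{\mu\beta w}$, and dominated convergence gives (\ref{A}).

For the remaining results we use the random-walk form of integration by
parts \cite{BFS}. For any polynomial $F$ in the field,
\begin{align}
\av{\eta_xF}_{h,\tau}&=\frac12\int_0^\infty\!\dd t\,E_x\Big[W_h(\ell_t|\tau)
\Big\langle\frac{\partial F}{\partial\eta_{X_t}}\Big\rangle_{h,\tau+\ell_t}\Big],
\label{ibp1}\\
\av{\xi_xF}_{h,\tau}&=\frac12\int_0^\infty\!\dd t\,E_x\Big[W_h(\ell_t|\tau)
\Big\langle\frac{\partial F}{\partial\xi_{X_t}}+2hF\Big\rangle_{h,\tau+\ell_t}\Big].
\label{ibp2}
\end{align}
Taking $F=1$ in the second formula gives
\begin{equation}\label{ghost}
\av{\xi_x}_{h,\tau}=h\int_0^\infty\!\dd t\,E_xW_h(\ell_t|\tau)\le m_h .
\end{equation}
Put $c_h(t)=E_0W_h(\ell_t)$, whose integral is $\chi_h=m_h/h$. We cut the
walk at time $t$ and sum over its remainder with (\ref{ghost}), in the
manner of Ref.~\cite{BFS}:
\[
\int_t^\infty c_h(s)\,\dd s
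=\frac1hE_0\big[W_h(\ell_t)\av{\xi_{X_t}}_{h,\ell_t}\big]\le\chi_hc_h(t).
\]
This differential inequality integrates to
\begin{equation}\label{tail}
\int_t^\infty c_h(s)\,\dd s\le\chi_h\,\ee^{-t/\chi_h}.
\end{equation}

At fixed $h>0$, $\chi_h$ is bounded in $L$. By (\ref{tail}), the limit
$L\to\infty$ can then be taken under the $t$-integrals that define
$\chi_h$ and the finite-volume versions of $\int p\,\dd t$ and $C(x)$. The
limit $h\downarrow0$ is monotone by (\ref{mono}). In particular, the limit
defining $\chi$ exists, and
\begin{equation}\label{chi}
\chi=\sum_xG(x),\qquad
G(x)=\int_0^\infty\!\dd t\,E_0[W(\ell_t);X_t=x].
\end{equation}
By (\ref{ibp1}), $G(x)$ is the limit of $2\av{\eta_0\eta_x}_h$. Since
$p(t)\le E_0W(\ell_t)$, the estimate (\ref{tail}) proves the tail bound in
(\ref{B}), and with it $\sigma\ge1/\chi$.

The converse requires a lower bound on closed strings in terms of open
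ones. We obtain it from two observations. The first is that, for arbitrary
radial weights and any integer vector $k$,
\begin{equation}\label{four}
\av{\cos k\cdot\theta}^4\le\av{\cos2k\cdot\theta}.
\end{equation}
The analogue for lattice Gaussians is due to Regev and
Stephens-Davidowitz \cite{RSD}. We combine their Cauchy-Schwarz argument
with Ginibre's duplication.

The angles enter the weight through $\exp\sum_bJ_b\cos b\cdot\theta$. Here
$J_b=2r_xr_y$ for $b\cdot\theta=\theta_x-\theta_y$, and $J_b=2hr_x$ for
$b\cdot\theta=\theta_x$. Take two independent copies and substitute
$\theta=\alpha-\alpha'$, $\theta'=\alpha+\alpha'$, which preserves the
uniform measure. The exponent becomes
\[
\sum_b\big[(J_b+J_b')\cos b\cdot\alpha\,\cos b\cdot\alpha'
+(J_b-J_b')\sin b\cdot\alpha\,\sin b\cdot\alpha'\big].
\]
Expand the exponential and integrate over the radii. Each $J_b\pm J_b'$ is
a polynomial with nonnegative coefficients in the variables $r_x\pm r_x'$.
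Each monomial in these variables has a nonnegative integral, by the
symmetry $r_x\leftrightarrow r_x'$. The joint density of the angles is
therefore $\sum_nc_nF_n(\alpha)F_n(\alpha')$, with real functions $F_n$ and
$c_n\ge0$. Consequently $[u,v]=\av{\bar u(\alpha)v(\alpha')}$ is a
positive semidefinite Hermitian form. For $u=\ee^{-2ik\cdot\alpha}$ we have
\[
[u,1]=\av{\cos k\cdot\theta}^2,\qquad [u,u]=\av{\cos2k\cdot\theta},\qquad
[1,1]=1 .
\]
The Cauchy-Schwarz inequality gives (\ref{four}).

Now take $k\cdot\theta=\theta_x$ and $A=r_x$, or
$k\cdot\theta=\theta_x-\theta_y$ and $A=r_xr_y$. Apply (\ref{four}) with
the radial weights multiplied by $A$, and then use (\ref{Gin}):
\[
\av{A\cos k\cdot\theta}^4\le\av A^3\av{A\cos2k\cdot\theta}
\le\av A^2\av{A^2\cos2k\cdot\theta}.
\]
Since $\av{r_x^2}_{0,\tau}\le\rho_h$, the two cases give
\begin{equation}\label{four2}
m_h^4\le\rho_h\av{\xi_0^2-\eta_0^2}_h,\qquad
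\av{\phi_x\bar\phi_y}_{0,\tau}^4\le\rho_h^2\av{\phi_x^2\bar\phi_y^2}_{0,\tau}.
\end{equation}

The second observation is that the source can be traded for a random
background. There is a probability law on $\tau$, with expectation
$\mathbb E$, such that for every integrable $F$
\begin{equation}\label{trade}
\av{F(r^2,\eta)}_h=\mathbb E\,\av{F(r^2+\tau,\eta)}_{0,\tau}.
\end{equation}
This is a form of the Dynkin isomorphism \cite{LeJan}. To verify it, let
$\tau$ be the total local time of a Poisson process of open paths, with
duration $t$ and intensity $h^2\ee^{-t}\dd t\sum_xP_x$. With
$K=1-\Delta$ and $b\ge0$, the mean of $\ee^{-\sum_xb_x\tau_x}$ is
\[
\exp\big[h^2(1,(K+b)^{-1}1)-h^2(1,K^{-1}1)\big].
\]
Completing the square shows that a source multiplies the Laplace transform
of $\xi^2$, in the Gaussian measure $\ee^{-(\xi,K\xi)}$, by the same
factor. Hence $\xi^2$ with the source has the law of $\xi^2+\tau$ without
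it. The rest of the action depends only on $\xi^2$ and $\eta$. Reweighting
both sides by it gives (\ref{trade}).

For a suitable $F$, (\ref{trade}) reads
$\mathbb E\,W_0(\ell|\tau)=W_h(\ell)$. At $h=0$, the formulas (\ref{ibp1})
and (\ref{ibp2}) combine into one in which a factor $\bar\phi$ is joined by
a walk to a factor $\phi$. Applying it twice, concatenating the two walks,
and averaging over $\tau$, we find
\begin{equation}\label{three}
\mathbb E\,\av{\phi_x^2\bar\phi_y\bar\phi_{y'}}_{0,\tau}
=2\int_0^\infty\!\dd t\,E_y[W_h(\ell_t)\ell_t(x);X_t=y'].
\end{equation}
For $y'=y$ the integral is the finite-volume version $C_h(x-y)$ of
(\ref{p}). Rotation invariance at $h=0$ and (\ref{trade}) also give
$\mathbb E\av{\phi_x\bar\phi_y}_{0,\tau}=2\av{\eta_x\eta_y}_h$. We now
average the second inequality in (\ref{four2}), use Jensen's inequality,
and pass to the limit. The result is
\begin{equation}\label{GC}
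G(x)^4\le2\rho^2\,C(x).
\end{equation}

We can now complete the proof of (B). Suppose that $\sigma>0$. A walk that
reaches $x$ makes at least $|x|$ jumps. Splitting the integral in (\ref{p})
at $t=\epsilon|x|$ and using (\ref{W}), we obtain
\[
C(x)\le\int_{\epsilon|x|}^\infty t\,p(t)\,\dd t
+(\epsilon|x|)^2\ee^{\epsilon|\mu||x|}\,
P_0\big(\mbox{at least $|x|$ jumps by time $\epsilon|x|$}\big).
\]
The number of jumps is Poissonian with mean $6\epsilon|x|$. For small
$\epsilon$, both terms decay exponentially in $|x|$. By (\ref{GC}) so does
$G$, and (\ref{chi}) gives $\chi<\infty$. Thus $\sigma>0$ if and only if
$\chi<\infty$, and $\sigma$ vanishes for $\mu>\mu_{\rm c}$.

Finally, (\ref{mono}) implies
$p_{\mu'}(t)\le\ee^{(\mu'-\mu)t}p_\mu(t)$ for $\mu'>\mu$, so that
\begin{equation}
\sigma(\mu)\le\sigma(\mu')+\mu'-\mu .
\end{equation}
Letting $\mu'\downarrow\mu_{\rm c}$ gives $\sigma(\mu)\le\mu_{\rm c}-\mu$
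for $\mu\le\mu_{\rm c}$. In particular $\sigma(\mu_{\rm c})=0$, and hence
$\chi(\mu_{\rm c})=\infty$.

We turn to (C). By (\ref{ibp1}), $2\av{\eta_0^2}_h$ tends to
$\int p(t)\dd t$. Therefore $\rho_\infty$ is the limit of
$q_h=\av{\xi_0^2-\eta_0^2}_h$, in analogy with the $XY$ model \cite{BU}.
The first inequality in (\ref{four2}) is then the lower bound in
(\ref{C}). For the upper bound, subtract (\ref{ibp1}) from (\ref{ibp2}):
\begin{equation}\label{q}
q_h=h\int_0^\infty\!\dd t\,E_0\big[W_h(\ell_t)\av{\xi_0}_{h,\ell_t}\big].
\end{equation}
By (\ref{ghost}), $q_h\le m_h^2$, a known inequality of the type in
Ref.~\cite{Dunlop}. This settles the case $m=0$. It remains to make the
inequality strict, uniformly in $L$ and $h$, when $m>0$.

Let $\delta_0$ be the unit background at the origin, and put
$u=\av{\xi_0}_{h,\delta_0}$. Consider the walks in (\ref{q}) with $t>1$
that stay at the origin up to time $1$. They satisfy
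$\av{\xi_0}_{h,\ell_t}\le u$. By (\ref{ghost}), their total weight under
$h\,\dd t\,W_h(\ell_t)P_0$ is $\ee^{-6}W_h(\delta_0)u$. Hence
\begin{equation}\label{gap}
m_h^2-q_h\ge\ee^{-6}\,W_h(\delta_0)\,u\,(m_h-u).
\end{equation}
Jensen's inequality gives $W_h(\delta_0)\ge\ee^{\mu-g/2-g\rho_h}$.

To control $u$, introduce the measure
$\lambda(\dd r)=\av{\cos\theta_0\,1_{r_0\in\dd r}}_h$ and the function
$e(r)=\ee^{-gr^2}$. By (\ref{Gin}), $\lambda$ is nonnegative, has total
mass $\lambda_0\le1$, and satisfies
$\int e\,\dd\lambda\le\lambda_0\av{e(r_0)}_h$. Also
$m_h=\int r\,\dd\lambda$ and $u=\int re\,\dd\lambda/\av{e(r_0)}_h$. From
these relations,
\begin{equation}\label{cov}
m_h-u\ge m_h\!\int\!e\,\dd\lambda-\lambda_0\!\int\!re\,\dd\lambda
=\frac12\iint(r-r')[e(r')-e(r)]\,\lambda(\dd r)\lambda(\dd r').
\end{equation}
In the first step we dropped the factor $1/\lambda_0\av{e(r_0)}_h\ge1$,
which is allowed because the last integrand is nonnegative.

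The measures $\lambda$ have bounded second moments. Any limit point has
first moment $m>0$ and is dominated by a limiting law of $r_0$. Such a law
has no atoms, because the conditional density of $r_0$ is bounded whenever
the six neighboring fields are bounded, and these are tight. So both $u$
and the right-hand side of (\ref{cov}) stay away from zero. With
(\ref{gap}), this proves $\rho_\infty<m^2$.

In the last part of this Letter we prove (D). Let $B$ be a cube of side
$R$. Fix a rational $0<h\le R^{-2}$ and take $L$ large. The constants $c$
and $c'$ below are positive, may change from line to line, and depend only
on $g$ and $\mu$. Write $\ell_t(B)=\sum_{x\in B}\ell_t(x)$, and define
${\cal C}=\sum_{x,y\in B}C_h(x-y)$ and
\begin{align*}
{\cal A}&=\sum_{y\in B}\int_0^\infty\!\dd t\,
E_y[W_h(\ell_t)\ell_t(B);X_t\in B],\\
{\cal M}&=\sum_{y\in B}\int_0^\infty\!\dd t\,
E_y[W_h(\ell_t)\av{\xi_{X_t}}_{h,\ell_t};X_t\in B].
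\end{align*}
We show that ${\cal C}\ge cR^4$, by means of three inequalities between
these quantities.

First, let $Q=\sum_{x\in B}\phi_x^2$ and $\Phi=\sum_{x\in B}\phi_x$. By
(\ref{three}), (\ref{trade}), and rotation invariance at $h=0$,
\[
\mathbb E\av{Q\bar\Phi^2}_{0,\tau}=2{\cal A},\qquad
\mathbb E\av{|Q|^2}_{0,\tau}=2{\cal C},\qquad
\mathbb E\av{|\Phi|^4}_{0,\tau}
=\frac83\Big\langle\Big(\sum_{x\in B}\eta_x\Big)^4\Big\rangle_h .
\]
Gaussian domination \cite{FSS} states that
$\av{\ee^{(v,\eta)}}_h\le\ee^{(v,(-\Delta)^{-1}v)/4}$ when $\sum_xv_x=0$.
For $v=1_B-R^3/V$, the quadratic form is at most $c'R^5$. The zero mode
$V^{-1}\sum_x\eta_x$ does not contribute as $L\to\infty$. Indeed, its
variance is $\chi_h/2V$, and its higher moments are bounded by those of
$V^{-1}\sum_xr_x^2$. The fourth moment above is thus at most $c'R^{10}$,
and the Cauchy-Schwarz inequality yields
\begin{equation}\label{d1}
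{\cal A}^2\le c'R^{10}\,{\cal C}.
\end{equation}

Second, by (\ref{ghost}), $(h/m_h)W_h(\ell_t)\,\dd t\,P_y$ is a
probability measure. Choose $y$ uniformly in $B$, and let $T=\ell_t(B)$.
Then $T=\int_0^t1_{X_s\in B}\,\dd s$ and
$T^2=2\int_0^t\ell_s(B)1_{X_s\in B}\,\dd s$. We sum over the walk after
time $s$ with (\ref{ghost}). The mean of $T$ is ${\cal M}/m_hR^3$, and the
mean of $T^2$ is at most $2{\cal A}/R^3$. Therefore
\begin{equation}\label{d2}
{\cal A}\ge\frac{{\cal M}^2}{2m_h^2R^3}.
\end{equation}

Third, let $Y=\sum_{x\in B}\xi_x\eta_x$. Equation (\ref{ibp1}) gives
\[
\av{Y^2}_h=\frac12\sum_{y,y'\in B}\int_0^\infty\!\dd t\,
E_y\big[W_h(\ell_t)\av{\xi_y\xi_{y'}}_{h,\ell_t};X_t=y'\big].
\]
The argument that led to (\ref{q}) shows that
$\av{\xi_y\xi_{y'}}_{h,\tau}\le\av{\eta_y\eta_{y'}}_{h,\tau}
+m_h\av{\xi_{y'}}_{h,\tau}$. The first term closes the walk into a loop, so
\begin{equation}\label{d3}
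\av{Y^2}_h\le\tfrac14{\cal C}+\tfrac12m_h{\cal M}.
\end{equation}

We bound the left-hand side from below with the classical Bogoliubov
inequality \cite{Mermin}. Let $0\le v_x\le1$ equal $1$ on $B$, vanish at
distance $R$ from $B$, and change by at most $1/R$ along each edge. Put
${\cal D}=\sum_xv_x\,\partial/\partial\theta_x$. Integration by parts gives
$\av{{\cal D}Y}_h^2\le\av{Y^2}_h\av{{\cal D}^2S}_h$. Here
$\av{{\cal D}Y}_h=q_hR^3\ge cR^3$ by (\ref{four2}), and
\[
\av{{\cal D}^2S}_h\le2\rho_h\sum_{\av{xy}}(v_x-v_y)^2+2hm_h\sum_xv_x^2\le c'R .
\]
Thus $\av{Y^2}_h\ge cR^5$. By (\ref{d3}), either ${\cal C}\ge cR^5$ or
${\cal M}\ge cR^5$. In the second case, (\ref{d2}) gives
${\cal A}\ge cR^7$, and (\ref{d1}) gives ${\cal C}\ge cR^4$. Since
$\lim_LC_h(x)\le C(x)$ by (\ref{mono}), this proves (\ref{D}). Letting
$R\to\infty$, we also see that $\int t\,p(t)\,\dd t=\sum_xC(x)$ diverges.

In conclusion, two parts of the string picture of the free gas hold at
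every coupling in the high-filling limit. The tension vanishes at the
critical point, and infinite strings appear together with the condensate.
If $\sigma\sim(\mu_{\rm c}-\mu)^\kappa$ and
$\chi\sim(\mu_{\rm c}-\mu)^{-\gamma}$, then $1\le\kappa\le\gamma$. The third
part does not hold: infinite strings always contain strictly fewer
particles than the condensate.

These results have limits. Statements (B) to (D) concern the limiting
distribution found in (A), and do not establish the same equivalences at a
fixed finite filling. We have not determined $\kappa$, nor proved the upper
bound that would match (\ref{D}). We have also not shown that $m$ becomes
positive immediately above $\mu_{\rm c}$. This is the sharpness problem for
two-component spins in three dimensions, which to our knowledge is open
\cite{DL}.

\end{document}
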